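\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\p}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Square roots of Valdivia compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

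\begin{abstract}
We construct in ZFC a zero-dimensional compact space $K$ of weight $\omega_2$ that is not Valdivia, although $K\times K$ is. This solves in the negative Kalenda's problem whether the factors of a Valdivia product are Valdivia. More generally, the least $n$ for which $K^n$ is Valdivia can be any of $2,3,\dots,\omega$; from that exponent on the powers are semi-Eberlein, while the earlier ones have no retractional skeleton. The weight is optimal: if $K\times L$ is Valdivia and one factor has weight at most $\omega_1$, then both factors are Valdivia.
\end{abstract}
\maketitle

\section{Introduction}

For a set $\Gamma$, let $\Sigma(\Gamma)$ consist of the countably supported elements of $[0,1]^\Gamma$. A compact space $K$ is \textit{Valdivia} when it has an embedding $h\colon K\to[0,1]^\Gamma$ for which the set $h^{-1}(\Sigma(\Gamma))$, called a \textit{$\Sigma$-subset}, is dense. If $h$ can be chosen so that even $h^{-1}(c_0(\Gamma))$ is dense, then $K$ is \textit{semi-Eberlein}, \cite{KL}. Valdivia compacta are the topological counterpart of Banach spaces with a countably norming Markushevich basis, and they are exactly the compacta with a commutative retractional skeleton, \cite[Theorem 6.1]{KM}. The class is not preserved by closed subspaces or by continuous images, but it is preserved by arbitrary products, \cite{K1}. The converse to the last result is one of the problems in Kalenda's survey of the subject.

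\begin{question}[Kalenda, \cite{K2}]\label{q: main}
Let $K$ and $L$ be nonempty compact spaces such that $K\times L$ is Valdivia. Must $K$ be Valdivia?
\end{question}

Several partial answers are known, all of them positive. Kalenda \cite{K2} showed that closed $G_\delta$ subsets of Valdivia compacta are Valdivia, and so are their open images with a dense set of $G_\delta$ points. This settles the cases where $L$ has a $G_\delta$ point and where $K$ has a dense set of them. Kubi\'s and Michalewski \cite[Theorem 4.4]{KM} settled the case where $K$ has weight at most $\omega_1$. In particular, the open image of a Valdivia compactum that Kubi\'s and Uspenskij \cite{KU} proved not to be Valdivia is of no help here, as its weight is $\omega_1$. More recently, Garc\'ia-Ferreira and Yescas Aparicio asked whether at least one of the two factors has a retractional skeleton whenever their product does (\cite[Question 5.13]{GY}, stated there for the equivalent notion of $\pi$-skeleton).\smallskip

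In this note we answer both questions in the negative, already for $K=L$ (Example \ref{e: square}). In fact, for each $N\in\{2,3,\dots\}\cup\{\omega\}$ we find a zero-dimensional compact space $K$ of weight $\omega_2$ such that $K^n$ is semi-Eberlein for $N\leq n\leq\omega$, whereas for $1\leq n<N$ it has no dense, countably compact subspace of countable tightness (Theorem \ref{t: powers}). We also prove that the answer to Question \ref{q: main} is positive when the \emph{other} factor $L$ has weight at most $\omega_1$ (Theorem \ref{t: small}). Thus neither factor in our examples could have smaller weight.

The method has points in common with the work of Russo and Somaglia \cite{RS} on weakly Corson trees, although no tree appears in our spaces. In a tree with the coarse wedge topology, the wedge above a point of uncountable cofinality is not open, but both the wedge and its complement are countably closed. Hence the wedge becomes clopen when it is pulled back to a Fr\'echet--Urysohn space, \cite[Lemma 4.1]{RS}. Moreover, by adding points to the tree one controls where a dense $\Sigma$-subset has to lie, \cite[Theorem 4.2]{RS}. We use two similar devices to build a compact space $X$ in which any dense $\Sigma$-subset would carry a system of continuous functions satisfying incompatible conditions. A second compact space $H$ supplies such functions as its coordinates, which makes the product Valdivia. Finally, by means of a colouring due to Shelah \cite{Sh}, we arrange that $N$ copies of $H$ are needed for this.\smallskip

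Section \ref{s: attach} describes how closed sets are attached to a compact space and what this does to its dense $\Sigma$-subsets. Section \ref{s: limits} introduces the sets that replace the wedges. The examples are constructed in Section \ref{s: powers}, and Section \ref{s: small} is devoted to factors of weight $\omega_1$.

Throughout, spaces are Hausdorff, $2=\{0,1\}$, and $C(K)$ is the space of continuous real functions on $K$. A set is \textit{countably closed} if it contains the closure of each of its countable subsets. A space has \textit{countable tightness} if every point in the closure of a set lies in the closure of a countable part of that set. For brevity, we call a \textit{core} of a compact space any dense, countably compact subspace of countable tightness. Dense $\Sigma$-subsets, and more generally the sets induced by retractional skeletons, are dense, countably compact and Fr\'echet--Urysohn (\cite{K2,Ku}, see also \cite[Theorem 3.1]{C}). So a compact space without a core is not Valdivia and has no retractional skeleton; we need nothing else about skeletons.

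\section{Attaching closed sets}\label{s: attach}

Let $Q$ be a compact space and let $\F$ be a family of closed subsets of $Q$ with $Q\in\F$. Denote by $I=(\F\times\omega)\cup\{\infty\}$ the one-point compactification of the discrete set $\F\times\omega$.

\begin{definition}
The space obtained by \textit{attaching} $\F$ to $Q$ is
\[
Q[\F]=\big(Q\times\{\infty\}\big)\cup\bigcup_{(F,l)\in\F\times\omega}F\times\{(F,l)\}\subseteq Q\times I.
\]
\end{definition}

This set is closed in $Q\times I$, hence compact, and each $F\times\{(F,l)\}$ is clopen in it. We identify $Q$ with $Q\times\{\infty\}$. The construction is a variant of the Alexandroff duplicate. It resembles the passage from $T$ to $\hat T$ in \cite{RS} (see also \cite[Example 4.3]{S}), which for a tree of height $\omega_1+1$ attaches an isolated copy of each point of the top level.

\begin{lemma}\label{l: trace}
Let $L$ be a compact space and $E'$ be a core of $Q[\F]\times L$. Then $E\coloneqq E'\cap(Q\times L)$ is a core of $Q\times L$, and $E\cap(F\times L)$ is dense in $F\times L$ for every $F\in\F$.
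\end{lemma}

\begin{proof}
Let $F\in\F$ and let $U\subseteq Q\times L$ be an open set that meets $F\times L$. Choose an open set $V$ that meets $F\times L$ and satisfies $\overline V\subseteq U$. For each $l\in\omega$, the set
\[
\{(q,(F,l),v)\colon (q,v)\in V\cap(F\times L)\}
\]
is nonempty and open in $Q[\F]\times L$, so it contains some $p_l\in E'$. The sequence $(p_l)_{l\in\omega}$ has a cluster point in $E'$. Such a point has the form $(q,\infty,v)$ with $(q,v)\in\overline V\cap(F\times L)$. Therefore $E$ meets $U\cap(F\times L)$.

Taking $F=Q$, we see that $E$ is dense in $Q\times L$. Being closed in $E'$, it is also countably compact and of countable tightness.
\end{proof}

Let $\U=(U_\lambda)_{\lambda\in\Lambda}$ be a family of clopen subsets of $Q$. We say that $\U$ is \textit{finite} (respectively, \textit{countable}) \textit{at} $q\in Q$ if the set $\{\lambda\colon q\in U_\lambda\}$ is finite (respectively, countable). For a finite set $a\subseteq\Lambda$, put
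\[
F(\U,a)=Q\setminus\bigcup_{\lambda\in\Lambda\setminus a}U_\lambda.
\]
These sets are closed, and their union is the set of points at which $\U$ is finite.

\begin{proposition}\label{p: countable}
Suppose that $\U$ is finite at a dense set of points and that $F(\U,a)\in\F$ for every finite $a\subseteq\Lambda$. If $L$ and $E$ are as in Lemma \ref{l: trace}, then $\U$ is countable at $q$ for every $(q,v)\in E$.
\end{proposition}

\begin{proof}
Let $S$ be the set of points of $Q$ at which $\U$ is countable. A set $U_\lambda$ that meets the closure of a countable set meets that countable set. Hence $S$ is countably closed in $Q$, and $S\times L$ is countably closed in $Q\times L$. As $E$ has countable tightness, $E\cap(S\times L)$ is closed in $E$.

On the other hand, by Lemma \ref{l: trace} the closure of $E\cap(S\times L)$ contains every set $F(\U,a)\times L$. The union of these sets is dense in $Q\times L$. Consequently $E\subseteq S\times L$.
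\end{proof}

\section{Limits along a rectangle}\label{s: limits}

In this section we describe a function that is discontinuous everywhere, but becomes continuous on every space of countable tightness. We also show that membership in its domain can be enforced by only $\omega_2$ conditions of the kind considered in Proposition \ref{p: countable}.

Put $P=\omega_1\times\omega_2$. A \textit{swap} is a map $\pi\colon P\to P$ of the form $\tau\times\mathrm{id}$ or $\mathrm{id}\times\tau$, where $\tau$ is a transposition of $\omega_1$ or of $\omega_2$, respectively. There are $\omega_2$ swaps.

\begin{definition}
An element $x\in 2^P$ \textit{converges} to $c\in 2$, in symbols $\lim x=c$, if the set $\{t\in P\colon x(t)\neq c\}$ has cardinality at most $\omega_1$. It is \textit{almost invariant} if $\{t\in P\colon x(t)\neq x(\pi t)\}$ is countable for every swap $\pi$.
\end{definition}

\begin{lemma}\label{l: converges}
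Every almost invariant $x\in 2^P$ converges.
\end{lemma}

\begin{proof}
For distinct $\eta,\eta'<\omega_1$, the set $\{\xi<\omega_2\colon x(\eta,\xi)\neq x(\eta',\xi)\}$ is countable. The union $R$ of these sets has cardinality at most $\omega_1$, and the function $x(\cdot,\xi)$ is constant on $\omega_1$ whenever $\xi\notin R$. Any two of these constant functions differ on a countable set, so they are equal. Thus $x$ is constant outside $\omega_1\times R$.
\end{proof}

The sets $\Omega_c=\{x\in 2^P\colon\lim x=c\}$, for $c\in 2$, are disjoint and both are dense in $2^P$. They play the part of a wedge and its complement, and the next lemma is our version of \cite[Lemma 4.1]{RS}.

\begin{lemma}\label{l: continuous}
Let $E$ be a space of countable tightness and let $z\colon E\to\Omega_0\cup\Omega_1$ be continuous. Then the function $p\mapsto\lim z(p)$ is continuous on $E$.
\end{lemma}

\begin{proof}
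Let $S\subseteq\Omega_c$ be countable. There is one set of cardinality at most $\omega_1$ outside which every element of $S$, and so every element of $\overline S$, is equal to $c$. Hence $\Omega_c$ is countably closed. It follows that $z^{-1}(\Omega_c)$ is countably closed in $E$, and therefore closed. The two closed sets $z^{-1}(\Omega_0)$ and $z^{-1}(\Omega_1)$ partition $E$.
\end{proof}

\section{Compact spaces with Valdivia powers}\label{s: powers}

We now define the spaces $X$ and $H$ and determine which products $X^k\times H^n$ are Valdivia. The construction depends on a parameter $N\in\{1,2,\dots\}\cup\{\omega\}$, which we fix. Choose a function $\nu\colon\omega_1\to\{1,2,\dots\}$ such that
\begin{equation}\label{eq: nu}
\nu\leq N\quad\text{and}\quad\{\gamma<\omega_1\colon\nu(\gamma)>n\}\text{ is uncountable for every }n<N.
\end{equation}
For finite $N$ take $\nu$ constantly equal to $N$; for $N=\omega$ let $\nu$ take each value uncountably many times. Put $\Theta=\{(\gamma,\mu)\colon\gamma<\omega_1,\ \mu<\nu(\gamma)\}$.

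Shelah proved in ZFC the principle $\mathrm{Pr}_1(\aleph_2,\aleph_2,\aleph_2,\aleph_0)$, \cite[Theorem 1.1]{Sh}. Composing his colouring with a map from $\omega_2$ onto $\Theta$, we get the following.

\begin{fact}[Shelah]\label{f: Shelah}
There is a symmetric function $d$, defined on pairs of distinct elements of $\omega_2$ and with values in $\Theta$, that has the following property. For every $\theta\in\Theta$ and every family of $\omega_2$ pairwise disjoint finite subsets of $\omega_2$, there are distinct members $u,u'$ of the family such that $d$ is constantly $\theta$ on $u\times u'$.
\end{fact}

We fix such a function $d$ and write $g(\alpha,\beta)<\omega_1$ for the first coordinate of $d(\alpha,\beta)$. Let $J=\omega_2\times\omega_1$. The space $H$ consists of all pairs $(m,y)\in\prod_{\gamma<\omega_1}\nu(\gamma)\times 2^J$ such that
\begin{equation}\label{eq: H}
y(\alpha,\gamma)\,y(\beta,\gamma)=0\quad\text{whenever }\alpha\neq\beta\text{ and }d(\alpha,\beta)=(\gamma,m(\gamma)).
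\end{equation}
Here $\nu(\gamma)=\{0,\dots,\nu(\gamma)-1\}$ is discrete, so $H$ is compact. Thus, for each $\gamma$, the coordinate $m(\gamma)$ selects one of $\nu(\gamma)$ colours, and the set coded by $y(\cdot,\gamma)$ has to omit that colour. This way of using a colouring is borrowed from the theory of non-productive chain conditions, see \cite{G,Sh}.

Next, consider the Cantor cube $Q=2^{\omega_2}\times(2^P)^J$. We write its points as $(b,z)$, where $b\in 2^{\omega_2}$ and $z=(z_j)_{j\in J}$. We need three kinds of families of clopen subsets of $Q$:
\begin{align*}
\A_{j,\pi}&=\big(\{z_j(t)\neq z_j(\pi t)\}\big)_{t\in P},&& j\in J,\ \pi\text{ a swap};\\
\B_{\alpha,\beta}&=\big(\{z_{\alpha,\gamma}(t)=z_{\beta,\gamma}(t)=1\}\big)_{t\in P},&&\alpha\neq\beta\text{ in }\omega_2,\ \gamma=g(\alpha,\beta);\\
\C_{\alpha,t}&=\big(\{b(\alpha)=1,\ z_{\alpha,\gamma}(t)=0\}\big)_{\gamma<\omega_1},&&\alpha<\omega_2,\ t\in P.
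\end{align*}
Each of them is finite at a dense set of points. For the first two kinds, use the points where $z_j(t)=0$ for all but finitely many $(j,t)$; for the third kind, those where $z_j(t)=1$ for all but finitely many $(j,t)$. Let $\F$ consist of $Q$ and of all sets $F(\U,a)$, where $\U$ is one of the above families and $a$ is a finite subset of its index set. Finally, put
\[
X=Q[\F].
\]
Since $|\F|\leq\omega_2$, both $X$ and $H$ are zero-dimensional and have weight at most $\omega_2$. The weight is exactly $\omega_2$: the space $X$ contains $Q$, and in $H$ the pairs $(0,y)$ in which $y$ has exactly one nonzero coordinate form a discrete set.

\begin{proposition}\label{p: positive}
Let $1\leq k<\omega$ and $N\leq n\leq\omega$. Then $X^k\times H^n$ is homeomorphic to a subset of some cube $2^\Gamma$ that contains $0$ and in which the finitely supported points are dense.
\end{proposition}

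\begin{proof}
We write a point of $X^k\times H^n$ as
\[
x=\big((b^s,z^s,e^s)_{s<k},(m^i,y^i)_{i<n}\big),
\]
where $(b^s,z^s)\in Q$ and $e^s\in I$. To $x$ we associate $b=\max_{s<k}b^s\in 2^{\omega_2}$ and the element $w\in 2^J$ given by
\[
w(\alpha,\gamma)=1\iff m^i(\gamma)=i\text{ and }y^i(\alpha,\gamma)=1\text{ for all }i<\nu(\gamma).
\]
This makes sense because $\nu(\gamma)\leq n$. Both $b$ and $w$ depend continuously on $x$. Moreover,
\begin{equation}\label{eq: w}
w(\alpha,\gamma)\,w(\beta,\gamma)=0\quad\text{whenever }\alpha\neq\beta\text{ and }g(\alpha,\beta)=\gamma.
\end{equation}
Indeed, if $d(\alpha,\beta)=(\gamma,i)$ and $w(\alpha,\gamma)=w(\beta,\gamma)=1$, then $(m^i,y^i)$ violates \eqref{eq: H}.

We first define the embedding. The \textit{default values} of $m^i(\gamma)$ and $y^i(\alpha,\gamma)$ are $i$ and $b(\alpha)$, respectively, if $i<\nu(\gamma)$; both are $0$ if $i\geq\nu(\gamma)$. Consider the clopen subsets of $X^k\times H^n$ defined by the following conditions, with all possible values of the indices:
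\begin{enumerate}[(a)]
\item $e^s=e$, where $e\in\F\times\omega$;
\item $b^s(\alpha)=1$;
\item $m^i(\gamma)=\mu$, where $\mu<\nu(\gamma)$ is not the default value;
\item $y^i(\alpha,\gamma)$ is different from its default value;
\item $z^s_j(t)\neq w(j)$.
\end{enumerate}
If we know which of these conditions $x$ satisfies, we recover in turn all $e^s$, all $b^s$, all $m^i$, all $y^i$, then $w$, and finally all $z^s$. Hence the characteristic functions of these sets embed $X^k\times H^n$ into a cube $2^\Gamma$. The point for which all $e^s$ are $\infty$, all $b^s$, $z^s$, $y^i$ vanish, and all $m^i(\gamma)$ have their default values is mapped to $0$.\smallskip

It remains to find, in a given neighbourhood $U$ of a given point $x$, a point $\tilde x$ that satisfies only finitely many of the conditions. For each $s<k$ with $e^s=(F,l)$ and $F\neq Q$, fix a representation $F=F(\U^s,a^s)$. We choose finite sets $A\subseteq\omega_2$ and $D\subseteq P$, then a finite set $G\subseteq\omega_1$, and then a finite $n_0\leq n$, so that the following hold.
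\begin{enumerate}[(i)]
\item A point belongs to $U$ provided that it shares with $x$ the coordinates $e^s$, $b^s(\alpha)$, $z^s_{\alpha,\gamma}(t)$, $m^i(\gamma)$ and $y^i(\alpha,\gamma)$, for all $s<k$, $i<n_0$, $\alpha\in A$, $\gamma\in G$ and $t\in D$.
\item If $\alpha,\beta\in A$ are distinct, then $g(\alpha,\beta)\in G$. If $\gamma\in G$, then $\nu(\gamma)\leq n_0$.
\item If $\U^s=\A_{j,\pi}$, then $j\in A\times G$ and $\pi(D)=D$. If $\U^s=\B_{\alpha,\beta}$, then $\alpha,\beta\in A$. If $\U^s=\C_{\alpha,t}$, then $\alpha\in A$ and $t\in D$.
\end{enumerate}
To have $\pi(D)=D$, take for $D$ a finite rectangle whose sides contain the ordinals exchanged by the relevant swaps.

The point $\tilde x$ is defined as follows. The coordinates listed in (i) are copied from $x$. For $\alpha\notin A$ we set $\tilde b^s(\alpha)=0$; this determines $\tilde b=\max_s\tilde b^s$. The remaining coordinates $\tilde m^i(\gamma)$ and $\tilde y^i(\alpha,\gamma)$ receive their default values, computed from $\tilde b$; this determines $\tilde w$. For the remaining coordinates of $\tilde z^s$ we set $\tilde z^s_j(t)=\tilde w(j)$. We have to check that $\tilde x\in X^k\times H^n$.

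Suppose that $\tilde y^i(\alpha,\gamma)=\tilde y^i(\beta,\gamma)=1$ and $d(\alpha,\beta)=(\gamma,\tilde m^i(\gamma))$. Then $\alpha,\beta\in A$, so $\gamma\in G$ by (ii). If $i\geq n_0$, then $i\geq\nu(\gamma)$ and $\tilde y^i(\alpha,\gamma)$ has the default value $0$, which is not the case. So $i<n_0$ and all three coordinates involved were copied from $x$, contradicting $(m^i,y^i)\in H$. Thus $(\tilde m^i,\tilde y^i)\in H$ for every $i<n$, and consequently $\tilde w$ satisfies \eqref{eq: w}. Notice also that
\begin{equation}\label{eq: default}
\tilde w(\alpha,\gamma)=\tilde b(\alpha)\quad\text{for all }\alpha<\omega_2\text{ and }\gamma\notin G.
\end{equation}

Now fix $s<k$ for which $\U^s$ is defined. To see that $(\tilde b^s,\tilde z^s)\in F(\U^s,a^s)$, it is enough to show that every member of $\U^s$ that contains $(\tilde b^s,\tilde z^s)$ also contains $(b^s,z^s)$. There are three cases.
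\begin{itemize}
\item Let $\U^s=\A_{j,\pi}$. A member with index $t\in D$ depends only on copied coordinates. If $t\notin D$, then $\pi t\notin D$ and $\tilde z^s_j(t)=\tilde w(j)=\tilde z^s_j(\pi t)$. So that member does not contain $(\tilde b^s,\tilde z^s)$.
\item Let $\U^s=\B_{\alpha,\beta}$ and $\gamma=g(\alpha,\beta)\in G$. Again, a member with index $t\in D$ depends only on copied coordinates. If $t\notin D$, then $\tilde z^s_{\alpha,\gamma}(t)\,\tilde z^s_{\beta,\gamma}(t)=\tilde w(\alpha,\gamma)\,\tilde w(\beta,\gamma)=0$ by \eqref{eq: w}. So that member does not contain $(\tilde b^s,\tilde z^s)$.
\item Let $\U^s=\C_{\alpha,t}$. A member with index $\gamma\in G$ depends only on copied coordinates. If $\gamma\notin G$, then $\tilde z^s_{\alpha,\gamma}(t)=\tilde b(\alpha)\geq\tilde b^s(\alpha)$ by \eqref{eq: default}. So that member does not contain $(\tilde b^s,\tilde z^s)$.
\end{itemize}
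Therefore $\tilde x\in X^k\times H^n$, and $\tilde x\in U$ by (i). Each of the conditions (a)--(e) satisfied by $\tilde x$ concerns one of the finitely many copied coordinates, so there are only finitely many such conditions.
\end{proof}

We turn to the products with fewer than $N$ copies of $H$. Here $H^0$ is a singleton.

\begin{proposition}\label{p: negative}
Let $1\leq k<\omega$ and $0\leq n<N$. Then $X^k\times H^n$ has no core.
\end{proposition}

\begin{proof}
Assume that it has one, and put $L=Q^{k-1}\times H^n$. Applying Lemma \ref{l: trace} to $k-1$ of the factors $X$, one after another, we obtain a core of $X\times L$. Its trace $E$ on $Q\times L=Q^k\times H^n$ is a core of the latter space. For $p\in E$, let $(b,z)$ denote the first $Q$-coordinate of $p$. By Proposition \ref{p: countable}, all the families $\A_{j,\pi}$, $\B_{\alpha,\beta}$ and $\C_{\alpha,t}$ are countable at $(b,z)$. We draw one consequence from each kind.

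The families $\A_{j,\pi}$ show that every $z_j$ is almost invariant. By Lemmas \ref{l: converges} and \ref{l: continuous}, the formula $c_j(p)=\lim z_j$ defines a continuous function $c_j\colon E\to 2$, for each $j\in J$.

The families $\B_{\alpha,\beta}$ give
\begin{equation}\label{eq: conflict}
c_{\alpha,\gamma}(p)\,c_{\beta,\gamma}(p)=0\quad\text{whenever }\alpha\neq\beta\text{ and }g(\alpha,\beta)=\gamma.
\end{equation}
Otherwise, $z_{\alpha,\gamma}(t)=z_{\beta,\gamma}(t)=1$ would hold for $\omega_2$ elements $t\in P$.

The families $\C_{\alpha,t}$ give
\begin{equation}\label{eq: demand}
b(\alpha)=1\implies c_{\alpha,\gamma}(p)=1\text{ for all but countably many }\gamma<\omega_1.
\end{equation}
Indeed, the $\omega_1$ sets $\{t\colon z_{\alpha,\gamma}(t)\neq c_{\alpha,\gamma}(p)\}$, $\gamma<\omega_1$, have cardinality at most $\omega_1$ each. Pick $t\in P$ outside all of them and use that $\C_{\alpha,t}$ is countable at $(b,z)$.\smallskip

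We now show that \eqref{eq: conflict} and \eqref{eq: demand} are incompatible with continuity. For each $\alpha<\omega_2$, use the density of $E$ to pick $p_\alpha\in E$ with $b(\alpha)=1$. By \eqref{eq: nu} and \eqref{eq: demand}, there is $\gamma_\alpha<\omega_1$ such that $\nu(\gamma_\alpha)>n$ and $c_{\alpha,\gamma_\alpha}(p_\alpha)=1$. Let $(m^i_\alpha,y^i_\alpha)_{i<n}$ be the $H^n$-coordinate of $p_\alpha$. By continuity, $p_\alpha$ has a neighbourhood $U_\alpha\times V_\alpha$ such that
\[
c_{\alpha,\gamma_\alpha}=1\quad\text{on }E\cap(U_\alpha\times V_\alpha).
\]
We may assume that $U_\alpha$ is obtained by fixing finitely many coordinates of the cube $Q^k$, and that
\[
V_\alpha=\big\{(m^i,y^i)_{i<n}\in H^n\colon m^i=m^i_\alpha\text{ on }G_\alpha\text{ and }y^i=y^i_\alpha\text{ on }A_\alpha\times G_\alpha\text{ for all }i<n\big\},
\]
where $A_\alpha\subseteq\omega_2$ and $G_\alpha\subseteq\omega_1$ are finite, $\alpha\in A_\alpha$ and $\gamma_\alpha\in G_\alpha$.

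We can find a set $T\subseteq\omega_2$ of cardinality $\omega_2$ with the following properties.
\begin{enumerate}[(i)]
\item For $\alpha\in T$, the ordinal $\gamma_\alpha=\gamma$, the set $G_\alpha=G$ and the restrictions of the $m^i_\alpha$ to $G$ do not depend on $\alpha$.
\item The sets $A_\alpha$, $\alpha\in T$, form a $\Delta$-system whose root $R$ is disjoint from $T$, and the restrictions of the $y^i_\alpha$ to $R\times G$ do not depend on $\alpha\in T$.
\item $U_\alpha\cap U_\beta\neq\emptyset$ for all $\alpha,\beta\in T$.
\end{enumerate}
For (i), note that there are only $\omega_1$ possibilities for these data. For (ii) and (iii), apply the $\Delta$-system lemma to the sets $A_\alpha$ and to the sets of coordinates that define the $U_\alpha$, and then fix the finitely many values on the roots.

Since $\nu(\gamma)>n$, there is $\mu<\nu(\gamma)$ that differs from each of the values $m^i_\alpha(\gamma)$, $i<n$. By Fact \ref{f: Shelah}, there are distinct $\alpha,\beta\in T$ such that $d$ is constantly $(\gamma,\mu)$ on $(A_\alpha\setminus R)\times(A_\beta\setminus R)$. In particular, $g(\alpha,\beta)=\gamma$.

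For $i<n$, let $m^i=m^i_\alpha$. Let $y^i$ agree with $y^i_\alpha$ on $A_\alpha\times G$, agree with $y^i_\beta$ on $A_\beta\times G$, and vanish elsewhere; this is possible by (ii). We claim that $(m^i,y^i)\in H$. If not, there are $\alpha'\neq\beta'$ and $\gamma'$ with
\[
y^i(\alpha',\gamma')=y^i(\beta',\gamma')=1\quad\text{and}\quad d(\alpha',\beta')=(\gamma',m^i(\gamma')).
\]
Then $\gamma'\in G$ and $\alpha',\beta'\in A_\alpha\cup A_\beta$. As $(m^i_\alpha,y^i_\alpha)$ and $(m^i_\beta,y^i_\beta)$ belong to $H$, and $m^i_\alpha=m^i_\beta$ on $G$, the ordinals $\alpha',\beta'$ cannot both lie in $A_\alpha$, nor both in $A_\beta$. So one is in $A_\alpha\setminus R$ and the other is in $A_\beta\setminus R$, whence $d(\alpha',\beta')=(\gamma,\mu)$. This gives $m^i(\gamma)=\mu$, against the choice of $\mu$.

Thus $(m^i,y^i)_{i<n}\in V_\alpha\cap V_\beta$. By (iii), the open set $(U_\alpha\times V_\alpha)\cap(U_\beta\times V_\beta)$ is nonempty, so it contains some $p\in E$. Then $c_{\alpha,\gamma}(p)=c_{\beta,\gamma}(p)=1$, contradicting \eqref{eq: conflict}.
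\end{proof}

Together, the two propositions give our main result.

\begin{theorem}\label{t: powers}
For every $N\in\{2,3,\dots\}\cup\{\omega\}$ there is a zero-dimensional compact space $K$ of weight $\omega_2$ such that the following are equivalent for $1\leq n\leq\omega$.
\begin{enumerate}[\upshape(i)]
\item $n\geq N$.
\item $K^n$ is semi-Eberlein.
\item $K^n$ is Valdivia.
\item $K^n$ has a retractional skeleton.
\item $K^n$ has a dense, countably compact subspace of countable tightness.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K=X\times H$. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v) hold for all compact spaces, and (v)$\Rightarrow$(i) is Proposition \ref{p: negative} with $k=n$. For finite $n$, the implication (i)$\Rightarrow$(ii) is Proposition \ref{p: positive} with $k=n$.

For $n=\omega$, observe that $K^\omega$ is homeomorphic to $(X\times H^\omega)^\omega$. By Proposition \ref{p: positive}, $X\times H^\omega$ is homeomorphic to a set $Z\subseteq 2^\Gamma$ that contains $0$ and in which the finitely supported points are dense. Then the finitely supported points are dense in $Z^\omega\subseteq 2^{\Gamma\times\omega}$ as well.
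\end{proof}

\begin{example}\label{e: square}
For $N=2$, the space $K\times K$ is Valdivia, and even semi-Eberlein, while $K$ has no retractional skeleton. So Question \ref{q: main} and \cite[Question 5.13]{GY} have negative answers, and so does the analogue of Question \ref{q: main} for semi-Eberlein compacta. For $N=\omega$, the space $K^\omega$ is Valdivia, but none of the spaces $K,K^2,K^3,\dots$ is.
\end{example}

\begin{remark}
Question \ref{q: main} still has a negative answer if $L$ is assumed to be Valdivia. Take $N=1$. Then $H$ can be identified with a closed subset of $2^J$ that is stable under replacing ones by zeros, so $H$ is semi-Eberlein. By Propositions \ref{p: positive} and \ref{p: negative}, $X\times H$ is semi-Eberlein and $X$ has no core. Since the projection onto $X$ is open, this also shows that the result of \cite[Theorem 4.4]{KM} on open zero-dimensional images does not extend to weight $\omega_2$.
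\end{remark}

\section{Factors of small weight}\label{s: small}

By \cite[Theorem 4.4]{KM}, a retract of a Valdivia compactum is Valdivia if its weight is at most $\omega_1$. Hence the non-Valdivia factor in a counterexample to Question \ref{q: main} has weight at least $\omega_2$. In this section we prove that the same is true of the other factor. The idea is to look for a copy of $K$ in $K\times L$ among the graphs of continuous maps, rather than among the sets $K\times\{y\}$. As in \cite{KM}, we use elementary submodels and a recursion of length $\omega_1$.

\begin{theorem}\label{t: small}
Let $K$ and $L$ be nonempty compact spaces such that $K\times L$ is Valdivia. If $L$ has weight at most $\omega_1$, then both $K$ and $L$ are Valdivia.
\end{theorem}

\begin{proof}
The space $L$ is Valdivia by the result just quoted. Let $h\colon K\times L\to[0,1]^\Gamma$ be an embedding such that $D=h^{-1}(\Sigma(\Gamma))$ is dense. We shall find a continuous map $\p\colon K\to L$ whose graph $Z$ meets $D$ in a dense subset of $Z$. Then $Z$ is Valdivia, and it is homeomorphic to $K$.

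Fix a large regular cardinal $\chi$. By a \textit{model} we mean an elementary submodel of $\mathcal H(\chi)$ that contains $\Gamma$, $h$ and the spaces $K$ and $L$. By \cite[Lemma 2.4]{KM}, for every model $M$ the formula
\[
h(r_M(p))=h(p)\cdot\mathbf 1_{\Gamma\cap M}
\]
defines a retraction $r_M\colon K\times L\to K\times L$, and $f\circ r_M=f$ for all $f\in C(K\times L)\cap M$. For $x,x'\in K$, write $x\sim_M x'$ if $f(x)=f(x')$ for all $f\in C(K)\cap M$; the relation $\sim_M$ on $L$ is defined in the same way. Then
\begin{equation}\label{eq: equivalence}
r_M(x,y)=r_M(x',y')\iff x\sim_M x'\text{ and }y\sim_M y'.
\end{equation}
The direct implication follows from $f\circ r_M=f$. For the converse, let $\gamma\in\Gamma\cap M$. By the Stone--Weierstrass theorem and elementarity, the $\gamma$-th coordinate of $h$ is a uniform limit of finite sums of functions $f_1(x)f_2(y)$, with $f_1\in C(K)\cap M$ and $f_2\in C(L)\cap M$. So it takes the same value at $(x,y)$ and $(x',y')$. Since $r_M$ is idempotent, \eqref{eq: equivalence} also shows that the two coordinates of $r_M(x,y)$ are $\sim_M$-equivalent to $x$ and $y$, respectively.

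Choose a continuous increasing chain $(M_\xi)_{\xi<\omega_1}$ of countable models with $\xi\in M_{\xi+1}$, and let $M_{\omega_1}$ be its union, which is again a model. For $\xi\leq\omega_1$, write $r_\xi$ and $\sim_\xi$ for $r_{M_\xi}$ and $\sim_{M_\xi}$. Let $q_\xi\colon L\to\mathbb R^{C(L)\cap M_\xi}$ be the evaluation map and $L_\xi=q_\xi(L)$. Since $L$ has weight at most $\omega_1$ and $\omega_1\subseteq M_{\omega_1}$, the set $C(L)\cap M_{\omega_1}$ separates the points of $L$. So $q_{\omega_1}$ is a homeomorphism onto $L_{\omega_1}$.

By \eqref{eq: equivalence}, the second coordinate of $r_\xi(x,y)$ has the form $t_\xi(x,q_\xi(y))$, for a map $t_\xi\colon K\times L_\xi\to L$. This map is continuous, because $\mathrm{id}\times q_\xi$ is a quotient map. Moreover, $t_\xi(x,v)$ depends on $x$ only through its $\sim_\xi$-class, and $q_\xi(t_\xi(x,v))=v$.\smallskip

We define by recursion continuous maps $\p_\xi\colon K\to L_\xi$, for $\xi\leq\omega_1$, such that $\p_\xi$ is constant on $\sim_\xi$-classes and $\p_\xi(x)$ extends $\p_\zeta(x)$ whenever $\zeta<\xi$. Let $\p_0$ be constant, and put
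\[
\p_{\xi+1}(x)=q_{\xi+1}\big(t_\xi(x,\p_\xi(x))\big).
\]
For a limit $\xi$, let $\p_\xi(x)$ be the common extension of the $\p_\zeta(x)$, $\zeta<\xi$; it belongs to $L_\xi$ by the compactness of $L$. The required properties are preserved at each step. Put $\p=q_{\omega_1}^{-1}\circ\p_{\omega_1}$, and let $Z$ be the graph of $\p$. As $\p$ is constant on $\sim_{\omega_1}$-classes and $\sim_{\omega_1}$ is equality on $L$, we have
\begin{equation}\label{eq: saturated}
r_{\omega_1}(p)\in Z\implies p\in Z.
\end{equation}

Next, we claim that $r_\xi(Z)\subseteq Z$ for every $\xi<\omega_1$. Let $(x',y')=r_\xi(x,\p(x))$. We prove by induction that $q_\zeta(y')=\p_\zeta(x')$ for $\xi\leq\zeta\leq\omega_1$. For $\zeta=\xi$, we have $q_\xi(y')=q_\xi(\p(x))=\p_\xi(x)=\p_\xi(x')$. Assume the equality for some $\zeta\in[\xi,\omega_1)$. Since $r_\zeta\circ r_\xi=r_\xi$, the point $(x',y')$ is fixed by $r_\zeta$. Hence
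\[
y'=t_\zeta(x',q_\zeta(y'))=t_\zeta(x',\p_\zeta(x')),
\]
which gives $q_{\zeta+1}(y')=\p_{\zeta+1}(x')$. The limit steps are immediate. For $\zeta=\omega_1$ we get $y'=\p(x')$, as claimed.

Finally, let $p\in Z$ and let $a\subseteq\Gamma$ be finite. Take a countable model $M$ that contains $a$ and the sequence $(M_\xi)_{\xi<\omega_1}$, and put $\xi=M\cap\omega_1$. By elementarity, $M\cap M_{\omega_1}=\bigcup_{\zeta<\xi}M_\zeta=M_\xi$. Therefore $r_{\omega_1}(r_M(p))=r_\xi(p)\in Z$, and $r_M(p)\in Z$ by \eqref{eq: saturated}. The point $h(r_M(p))$ has countable support and agrees with $h(p)$ on $a$. This shows that $D\cap Z$ is dense in $Z$.
\end{proof}

For any compact space $K$, the set of positive integers $n$ such that $K^n$ is Valdivia is closed under addition. Theorem \ref{t: powers} shows that it can be any final segment. We do not know whether it can be anything else; for instance, whether $K^3$ is Valdivia whenever $K^2$ is.

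\end{document}
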